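\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\title{On the decay of bounded convolution powers of complex functions on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By the Kolmogorov--Rogozin inequality, the convolution powers of every non-degenerate probability distribution on $\Z$ decay at least like $n^{-1/2}$, whatever its tails. For complex functions, decay estimates have required a Taylor expansion of the Fourier transform. We show that power decay needs neither positivity nor smoothness. If a complex function on $\Z^d$ is not a point mass and its convolution powers are bounded by $M$ in $\ell^1$, then they decay at least like $n^{-\delta}$ with $\delta=e^{-CM}$. This dependence on $M$ is optimal. The rates that occur are exactly the positive powers of the rates for random walks on $\Z$. In high dimension, the worst exponent in the non-degenerate case falls short of the classical $d/2$ by a quantity of exact order $\sqrt{d\log M}$. We also determine all attractors in the local limit theorem for this class on $\Z$.
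\end{abstract}

\noindent{\small\bf Keywords:} Convolution powers, Concentration functions, Local limit theorems.\\

\noindent{\small\bf Mathematics Subject Classification:} Primary 42A85; Secondary 43A20, 60E15.

\section{Introduction}

Let $\phi:\Z^d\to\mathbb{C}$ be absolutely summable, and let $\phi^{(n)}$ be the convolution of $n$ copies of $\phi$. We call $\phi$ \emph{power-bounded} if
\begin{equation*}
M(\phi)=\sup_{n\geq1}\|\phi^{(n)}\|_1<\infty .
\end{equation*}
In numerical analysis this is the stability, in the maximum norm, of the difference scheme $u\mapsto\phi*u$. Adapting a term from \cite{RS1}, we call the support of $\phi$ \emph{admissible} if it has more than one point. It may be infinite.

Probability distributions have $M(\phi)=1$, and their convolution powers obey a universal bound: if the support is admissible, then $\|\phi^{(n)}\|_\infty=O(n^{-1/2})$. This is a case of the Kolmogorov--Rogozin inequality \cite{Kol,Rog}, and no moment condition is involved. The bound improves to $O(n^{-d/2})$ if the support is not contained in a hyperplane \cite{Spi}.

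For complex functions, the subject goes back to de Forest's problem in data smoothing; see \cite{DSC}. Write
\begin{equation*}
\hat\phi(\xi)=\sum_{x\in\Z^d}\phi(x)e^{ix\cdot\xi},\qquad \Omega(\phi)=\{\xi\in\T^d:|\hat\phi(\xi)|=1\},
\end{equation*}
where $\T=\R/2\pi\Z$. Randles and Saloff-Coste \cite{RS1} proved that, for $\phi$ with finite admissible support in $\Z$ and $\sup|\hat\phi|=1$, the norm $\|\phi^{(n)}\|_\infty$ is comparable to $n^{-1/m}$ for an integer $m\geq2$. They also found the local limits. Later work treats higher dimensions, rapidly decreasing $\phi$ and pointwise estimates \cite{RS2,BR,CF,ARV}. In all these results, as in Thom\'ee's stability criterion \cite{Tho}, the exponent is read from an expansion of $\hat\phi$ at the points of $\Omega(\phi)$. Here we ask what survives when $\phi$ is not positive and no such expansion exists.\\

\noindent Two examples on $\Z$ show what can be expected. If $\hat\phi$ is smooth, takes values in $[0,1]$ and equals $1$ on an arc, then $\phi^{(n)}(0)$ does not tend to zero. So some hypothesis is needed. If
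\begin{equation}\label{flat}
\hat\phi(\xi)=1-\sin^{2k}(\xi/2),\qquad k\geq2,
\end{equation}
then $\|\phi^{(n)}\|_\infty$ is of order $n^{-1/2k}$, while $M(\phi)=O(\log k)$; see Subsection \ref{ex1}. Our first result says that power-boundedness is a sufficient hypothesis, and that \eqref{flat} is essentially the worst case.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $\phi\in\ell^1(\Z^d)$ have admissible support and satisfy $M(\phi)\leq M$, where $1\le M<\infty$. Put $\delta=e^{-C_0M}$ and $q_n=\|\phi^{(n)}\|_2^2$. Then $q_n\le q_1<1$ and
\begin{equation}\label{odds}
\frac{q_n}{1-q_n}\leq2\Big(\frac kn\Big)^{\delta}\frac{q_k}{1-q_k}\qquad\text{for all }n\geq k\geq1 .
\end{equation}
In particular, for all $n\geq 2$,
\begin{equation}\label{supbound}
\|\phi^{(n)}\|_\infty\leq\frac{6\|\phi\|_2^2}{1-\|\phi\|_2^2}\,n^{-\delta}.
\end{equation}
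\end{theorem}

\begin{remark}
The constants do not depend on $d$, and they depend on $\phi$ only as displayed. Like the classical inequality, \eqref{supbound} has a version for products of different functions; this is Theorem \ref{different}. That $q_n\to0$ follows from Schreiber's description of $\Omega(\phi)$ for power-bounded $\phi$ \cite{Sch}. To our knowledge, no rate was known in this generality.
\end{remark}

\noindent Without moment conditions the decay need not be a pure power, even for probability distributions. Theorem \ref{main} is nevertheless strong enough to identify every possible rate. For positive sequences, write $u_n\simeq v_n$ if there is $C$ such that $u_k\leq Cv_n$ and $v_k\leq Cu_n$ whenever $k\geq Cn$.

\begin{theorem}\label{rates}
For a positive sequence $(u_n)$, the following are equivalent.
\begin{enumerate}
\item $u_n\simeq\|\phi^{(n)}\|_\infty$ for some $d$ and some power-bounded $\phi$ on $\Z^d$ with admissible support and $\sup|\hat\phi|=1$.
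\item $u_n\simeq\|\mu^{(n)}\|_\infty^{\theta}$ for some $\theta>0$ and some symmetric probability distribution $\mu$ on $\Z$ with admissible support.
\end{enumerate}
In the first statement one can always take $d=1$ and $\phi$ real and even.
\end{theorem}

\noindent Thus giving up positivity changes the possible rates only by a power. Our third result measures that change. For $M\geq1$, let $\gamma(d,M)$ be the supremum of the numbers $\gamma$ such that $\|\phi^{(n)}\|_\infty=O(n^{-\gamma})$ for every $\phi$ on $\Z^d$ with $M(\phi)\leq M$ and $\Omega(\phi)$ finite. For a probability distribution, $\Omega(\phi)$ is finite exactly when the support is not contained in a hyperplane.

\begin{theorem}\label{exponent}
There are absolute constants $c,M_0>0$ such that the following hold.
\begin{enumerate}
\item For all $M\geq1$, $\;e^{-C_0M}\leq\gamma(1,M)\leq e^{-cM}$.
\item For all $d\geq1$ and $M\geq1$, $\;\gamma(d,M)\geq\frac d2-\sqrt{2d\log_2M}$.
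\item If $M_0\leq M\leq e^{d/2}$, then $\gamma(d,M)\leq\frac d2-\frac17\sqrt{d\log M}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\Omega(\phi)$ be finite and $M(\phi)\leq M$. The second statement gives a form of P\'olya's transience theorem: $\sum_n\|\phi^{(n)}\|_\infty<\infty$ once $d>4+8\log_2M$. It also shows that high order schemes have exponentially large stability constants, whatever their stencil. Indeed, if $1-|\hat\phi(\xi)|=O(|\xi|^4)$, then $q_n\geq cn^{-d/4}$, and \eqref{compare} below forces $M\geq2^{d/32}$.

We do not determine the order of $\gamma(d,M)$ for fixed $d\geq2$ as $M\to\infty$. There, Theorem \ref{main} and tensor products of \eqref{flat} give only $e^{-C_0M}\leq\gamma(d,M)\leq d\exp(-cM^{1/d})$.
\end{remark}

\noindent We turn to local limits on $\Z$. A non-zero continuous function $H$ on $\R$, vanishing at infinity, is an \emph{attractor} of $\phi$ if there are $\xi_0\in\T$, $a_n\in\R$, $b_n\to\infty$ and $c_n\in\mathbb{C}$ with $|c_n|=1$ such that
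\begin{equation}\label{llt}
\phi^{(n)}(x)=\frac{c_ne^{-ix\xi_0}}{b_n}H\Big(\frac{x-a_n}{b_n}\Big)+o(b_n^{-1})
\end{equation}
uniformly in $x\in\Z$. On $\R^d$ we use the transform $\hat H(u)=\int H(y)e^{iu\cdot y}dy$. Consider the functions
\begin{equation}\label{Pdef}
P(u)=\beta_{\pm}|u|^\alpha+i\tau u\log|u|\quad(\pm u>0),\qquad P(0)=0,
\end{equation}
where $\alpha>0$, $\Re\beta_\pm>0$, $\tau\in\R$, and $\tau=0$ unless $\alpha=1$.

\begin{theorem}\label{attractors}
A function $H$ is an attractor of some power-bounded $\phi$ on $\Z$ if and only if $\hat H(u)=ce^{iau-P(u)}$ with $|c|=1$, $a\in\R$ and $P$ as in \eqref{Pdef}. In that case $\alpha\leq e^{C_0M(\phi)}$.
\end{theorem}

\noindent This list contains the classical stable densities and the higher order heat kernels of \cite{DSC,RS1}. Apart from the bound on $\alpha$, the proof follows the classical derivation of the stable laws \cite{GK}.\\

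\noindent Theorem \ref{main} rests on the following fact, in which integrals over $\T^d$ are normalized, as they will be throughout. If $G=\hat g$ satisfies $|G|\leq1$ and $\|g\|_1\leq M$, then
\begin{equation}\label{gap}
\int|G|^2(1-|G|^2)\geq e^{-C_0M}\int|G|^2\int(1-|G|^2).
\end{equation}
In other words, $|G|$ cannot be too close to the indicator function of a non-trivial set, however small that set may be. This is a continuous relative of Littlewood's conjecture \cite{Kon,MPS} and of the quantitative idempotent theorem \cite{GS}, though our proof uses neither. The quantitative forms of the Beurling--Helson theorem in \cite{San,Ohr} treat the complementary case $|G|\equiv1$.

Three ideas are borrowed. The comparison of $L^1$ and $L^2$ quantities along a heat flow is in the spirit of Ledoux's proof of Buser's inequality \cite{Led}. Lemma \ref{pairs} is a one-dimensional form of the well-separated pair decomposition of Callahan and Kosaraju \cite{CK}. The use of the sharp Young inequality near the exponent $1$ comes from Lieb's proof of the entropy power inequality \cite{Lie}.\\

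\noindent Section \ref{modsec} proves \eqref{gap}, and Section \ref{uppersec} deduces Theorem \ref{main}. Theorem \ref{rates} is proved in Section \ref{ratesec}, and the second statement of Theorem \ref{exponent} in Section \ref{highsec}. Sections \ref{attsec} and \ref{localsec} contain the two directions of Theorem \ref{attractors}. The examples of Section \ref{exsec} complete the proof of Theorem \ref{exponent}.

\section{The modulus of a Fourier transform}\label{modsec}

In this section we obtain \eqref{gap} from two propositions about a seminorm $B$, which adds up the oscillation of a function over all scales.

Fix $\omega\in\R^d$ with rationally independent coordinates, so that $x\mapsto\omega\cdot x$ is injective on $\Z^d$. For $F=\hat f$ with $f\in\ell^1(\Z^d)$, and for a bounded function $a$ on $\R$, put
\begin{equation*}
a(D)F(\xi)=\sum_xa(\omega\cdot x)f(x)e^{ix\cdot\xi}.
\end{equation*}
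We call the numbers $\omega\cdot x$ with $f(x)\ne0$ the \emph{frequencies} of $F$. If $a=\hat k$ with $k\in L^1(\R)$, then
\begin{equation}\label{transfer}
a(D)F(\xi)=\int_\R k(u)F(\xi+u\omega)\,du,\qquad\|a(D)F\|_\infty\leq\|k\|_1\|F\|_\infty .
\end{equation}
Define
\begin{equation*}
B(F)=\int_0^\infty\|De^{-tD^2}F\|_\infty\frac{dt}{\sqrt t}.
\end{equation*}
This is a seminorm, and $B(F)\leq\sqrt\pi\|f\|_1$.

\begin{proposition}\label{flow}
Let $F=\hat f$ take values in $[0,1]$, where $f\in\ell^1(\Z^d)$, and let $q=\int F$. Then
\begin{equation*}
\int F(1-F)\geq e^{-4B(F)}q(1-q).
\end{equation*}
\end{proposition}

\begin{proof}
For $t\geq0$ set
\begin{equation*}
I(t)=q-\|e^{-tD^2}F\|_2^2=q-\sum_x|f(x)|^2e^{-2t(\omega\cdot x)^2}.
\end{equation*}
This function is continuous, $I(0)=\int F(1-F)$, and $I(t)\to q-q^2$ as $t\to\infty$. For $t>0$,
\begin{equation}\label{Iprime}
I'(t)=2\|De^{-tD^2}F\|_2^2\leq2\|De^{-tD^2}F\|_\infty\|De^{-tD^2}F\|_1 .
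\end{equation}
We bound the last factor in terms of $I(t)$. Let $p_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$ and
\begin{equation*}
W(u)=q-\int F(\xi)F(\xi+u\omega)\,d\xi .
\end{equation*}
By \eqref{transfer}, $I(t)=\int_\R p_{2t}W$. Since $|a-b|\leq a+b-2ab$ for $a,b\in[0,1]$, we have
\begin{equation*}
\|F(\cdot+u\omega)-F\|_1\leq2W(u).
\end{equation*}
The operator $De^{-tD^2}$ has kernel $ip_t'$. This kernel has integral zero, and
\begin{equation*}
\frac{|p_t'(u)|}{p_{2t}(u)}=\frac{|u|}{\sqrt2\,t}e^{-u^2/8t}\leq\frac1{\sqrt t}.
\end{equation*}
Hence
\begin{equation*}
\|De^{-tD^2}F\|_1\leq\int_\R|p_t'(u)|\,\|F(\cdot+u\omega)-F\|_1\,du\leq\frac{2I(t)}{\sqrt t}.
\end{equation*}
With \eqref{Iprime} this gives $I'(t)\leq4t^{-1/2}\|De^{-tD^2}F\|_\infty I(t)$. By Gronwall's inequality, $q(1-q)\leq e^{4B(F)}I(0)$.
\end{proof}

\noindent For $F=|\hat g|^2$, the obvious estimate is $B(F)\leq\sqrt\pi\|g\|_1^2$. To reach the optimal exponent we need a bound that is linear in $\|g\|_1$. We begin with a counting lemma. For $j,k\in\Z$, let $I_{j,k}$ be the open interval $(2^j(k-1),2^j(k+1))$.

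\begin{lemma}\label{pairs}
Let $\Lambda\subset\R$ be finite. Let $\Pi_j$ be the set of pairs $(k,l)$ such that $7\leq l-k\leq33$ and both $I_{j,k}$ and $I_{j,l}$ meet $\Lambda$. Then $\sum_{j\in\Z}|\Pi_j|\leq C|\Lambda|$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $N_j$ be the least number of closed intervals of length $2^j$ that cover $\Lambda$. The sequence $N_j$ is non-increasing, and $0\leq N_j\leq|\Lambda|$.

Fix $j$. Select at least $|\Pi_j|/2700$ pairs from $\Pi_j$ that have the same value of $l-k$ and the same residue of $k$ modulo $100$. For each selected pair, choose a point of $\Lambda$ in $I_{j,k}$ and one in $I_{j,l}$. The chosen points are all more than $2^j$ apart, so they lie in different intervals of a minimal cover. The two points of one pair are at most $35\cdot2^j$ apart, so their two intervals fit in a single interval of length $2^{j+6}$. Therefore
\begin{equation*}
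|\Pi_j|\leq2700\,(N_j-N_{j+6}).
\end{equation*}
Summing over $j$ proves the lemma.
\end{proof}

\begin{proposition}\label{tame}
There is an absolute constant $C_1$ such that $B(|G|^2)\leq C_1\|g\|_1$ whenever $g\in\ell^1(\Z^d)$ and $G=\hat g$ satisfies $|G|\leq1$.
\end{proposition}

\begin{proof}
Fix smooth functions $\zeta,\eta:\R\to[0,1]$, supported in $(-1,1)$ and in $\{8\leq|s|\leq32\}$ respectively, such that $\sum_k\zeta(s-k)=1$ for all $s$ and $\sum_j\eta(2^{-j}s)=1$ for $s\neq0$. Put
\begin{equation*}
G_{j,k}=\zeta(2^{-j}D-k)G,\qquad m_{j,k}=\sum_{x:\ \omega\cdot x\in I_{j,k}}|g(x)|.
\end{equation*}
Clearly $\|G_{j,k}\|_\infty\leq m_{j,k}$. Also $\|G_{j,k}\|_\infty\leq C$ by \eqref{transfer}. Together these give
\begin{equation}\label{piece}
\|G_{j,k}\|_\infty\leq C(1-e^{-m_{j,k}}).
\end{equation}

For each $j$ we have $|G|^2=\sum_{k,l}G_{j,k}\overline{G_{j,l}}$, with absolute convergence of the Fourier coefficients. The frequencies of $G_{j,k}\overline{G_{j,l}}$ lie strictly between $2^j(k-l-2)$ and $2^j(k-l+2)$. Hence $\eta(2^{-j}D)|G|^2=\eta(2^{-j}D)S_j$, where
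\begin{equation*}
S_j=\sum_{7\leq|k-l|\leq33}G_{j,k}\overline{G_{j,l}} .
\end{equation*}
For $r\geq0$, the function $s\mapsto se^{-rs^2}\eta(s)$ has fixed compact support and $C^2$ norm at most $Ce^{-r}$. It is therefore the transform of a function of $L^1$ norm at most $Ce^{-r}$. By \eqref{transfer},
\begin{equation*}
\big\|De^{-tD^2}|G|^2\big\|_\infty\leq C\sum_j2^je^{-4^jt}\|S_j\|_\infty .
\end{equation*}
Integrating against $dt/\sqrt t$ and using \eqref{piece}, we obtain
\begin{equation}\label{sumpairs}
B(|G|^2)\leq C\sum_j\ \sum_{7\leq l-k\leq33}(1-e^{-m_{j,k}})(1-e^{-m_{j,l}}).
\end{equation}

Now let $\Lambda$ be the random set that contains each point $\omega\cdot x$ independently with probability $1-e^{-|g(x)|}$. Then $\mathbb{E}|\Lambda|\leq\|g\|_1$, so $\Lambda$ is almost surely finite. It meets $I_{j,k}$ with probability $1-e^{-m_{j,k}}$, and these events are independent for disjoint intervals. The double sum in \eqref{sumpairs} therefore equals $\mathbb{E}\sum_j|\Pi_j|$. By Lemma \ref{pairs}, this is at most $C\|g\|_1$.
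\end{proof}

\noindent The two propositions give \eqref{gap} with $C_0=4C_1$.

\section{The upper bound}\label{uppersec}

Here we prove Theorem \ref{main} by iterating \eqref{gap}. Let $\delta=e^{-C_0M}$ and $R(q)=q/(1-q)$.

\begin{lemma}\label{step}
Let $F$ be as in Proposition \ref{flow}, with $B(F)\leq C_1M$ and $q=\int F<1$. Then
\begin{equation*}
\int F^2\leq q\big(1-\delta(1-q)\big)\qquad\text{and}\qquad R\Big(\int F^2\Big)\leq2^{-\delta}R(q).
\end{equation*}
\end{lemma}

\begin{proof}
The first inequality is Proposition \ref{flow}. Since $R$ is increasing, it implies
\begin{equation*}
R\Big(\int F^2\Big)\leq R(q)\Big(1-\frac{\delta}{1+\delta q}\Big)\leq\frac{R(q)}{1+\delta}.
\end{equation*}
Finally, $1+\delta\geq2^\delta$ because $0<\delta\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|\hat\phi|^n\leq M$ for every $n$, we have $|\hat\phi|\leq1$. Thus $q_n=\int|\hat\phi|^{2n}$ is non-increasing.

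Suppose that $q_1=1$, so that $|\hat\phi|\equiv1$. The Beurling--Helson theorem \cite{BH} states that a unimodular function on $\T$ whose powers have Fourier coefficients bounded in $\ell^1$ is a constant multiple of a character. Apply it to $\hat\phi$ in each variable separately. By continuity, the character does not depend on the other variables. Hence $\phi$ is supported at one point, contrary to hypothesis. So $q_1<1$.

By Proposition \ref{tame}, Lemma \ref{step} applies to $F=|\hat\phi|^{2n}$. It gives
\begin{equation}\label{doubling}
q_{2n}\leq q_n\big(1-\delta(1-q_1)\big),\qquad R(q_{2n})\leq2^{-\delta}R(q_n).
\end{equation}
If $2^jk\leq n<2^{j+1}k$, then $R(q_n)\leq2^{-j\delta}R(q_k)\leq2(k/n)^\delta R(q_k)$. This is \eqref{odds}. By H\"older's inequality and Fourier inversion,
\begin{equation}\label{compare}
M^{-1}q_n\leq\|\phi^{(n)}\|_\infty\leq\int|\hat\phi|^n\leq q_{\lfloor n/2\rfloor},
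\end{equation}
where $q_0=1$. Since $\lfloor n/2\rfloor\geq n/3$ for $n\geq2$, \eqref{supbound} follows from \eqref{odds} with $k=1$.
\end{proof}

\begin{theorem}\label{different}
Let $\phi_1,\dots,\phi_n\in\ell^1(\Z^d)$ satisfy $|\hat\phi_j|\leq1$. Let $M\geq1$, and suppose that the convolution of any subfamily has $\ell^1$ norm at most $M$. If $\sigma=\frac1n\sum_j(1-\|\phi_j\|_2^2)$ is positive, then
\begin{equation*}
\|\phi_1*\dots*\phi_n\|_\infty\leq8\sigma^{-1}n^{-\delta}.
\end{equation*}
\end{theorem}

\begin{proof}
We may assume that $n\geq2$. Let $a_j=1-|\hat\phi_j|^2$ and $F_p=\prod_j(1-pa_j)$ for $0<p\leq1$. Then $F_p$ is the expectation of $|\prod_{j\in S}\hat\phi_j|^2$, where $S$ contains each index independently with probability $p$. Proposition \ref{tame} gives $B(F_p)\leq C_1M$. For $p\leq1/2$ we have $F_{2p}\leq F_p^2$, so Lemma \ref{step} yields
\begin{equation*}
R\Big(\int F_{2p}\Big)\leq2^{-\delta}R\Big(\int F_p\Big).
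\end{equation*}
With $\bar a=\frac1n\sum_j a_j$ we have $F_{1/n}\leq e^{-\bar a}\leq1-\bar a/2$, and so $R(\int F_{1/n})\leq2/\sigma$. Starting from $p=1/n$, double $p$ until it lies in $(1/4,1/2]$. This gives $\int F_{1/2}\leq(4/n)^\delta\cdot2/\sigma$. The result follows because $\prod_j|\hat\phi_j|\leq F_{1/2}$.
\end{proof}

\section{The rates of decay}\label{ratesec}

For $\kappa>0$, let $\mathcal{L}_\kappa$ be the class of non-negative concave $C^1$ functions $L$ on $(0,\infty)$ such that $L(t)=o(t)$ as $t\to\infty$ and $tL'(t)\geq\kappa$ for $t\geq1$. We show that both statements of Theorem \ref{rates} describe the rates $e^{-L(n)}$ with $L\in\bigcup_\kappa\mathcal{L}_\kappa$.

\begin{lemma}\label{realize}
Let $L\in\mathcal{L}_\kappa$. There is a real, even, power-bounded $\phi$ on $\Z$ with $\hat\phi(0)=1$ and $\|\phi^{(n)}\|_\infty\simeq e^{-L(n)}$. If $\kappa\geq1$, then $\phi$ can be chosen to be a probability distribution.
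\end{lemma}

\begin{proof}
For $v\in\R$ let
\begin{equation*}
\Psi(v)=\sup_{t\geq1}\frac{L(t)+v}{t}.
\end{equation*}
Since $L(t)\to\infty$ and $L(t)=o(t)$, the supremum is positive and attained. The function $\Psi$ is convex and increasing, and it tends to $0$ as $v\to-\infty$. If $\Psi$ is differentiable at $v$ and $t$ is a maximizer, then $\Psi'(v)=1/t$ and $L'(t)\leq\Psi(v)$. Hence
\begin{equation}\label{Psigrowth}
0\leq\Psi'\leq\Psi/\kappa\quad\text{almost everywhere.}
\end{equation}
Put $\psi(\xi)=\Psi(\log(|\xi|/\pi))$ for $0<|\xi|\leq\pi$, and $\psi(0)=0$. Define $\phi$ by $\hat\phi=e^{-\psi}$. As $\hat\phi>0$,
\begin{equation*}
\|\phi^{(n)}\|_\infty=\phi^{(n)}(0)=\int_{-\infty}^0e^{v-n\Psi(v)}dv.
\end{equation*}
By concavity, $v_n=nL'(n)-L(n)$ satisfies $v_n\leq0$ and $\Psi(v_n)=L'(n)$. Integrating over $v\leq v_n$ gives $\phi^{(n)}(0)\geq e^{-L(n)}$. On the other hand, $n\Psi(v)\geq(L(n)+v)_+$, which gives $\phi^{(2n)}(0)\leq2e^{-L(n)}$. Thus $\|\phi^{(n)}\|_\infty\simeq e^{-L(n)}$.

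To bound the $\ell^1$ norms we use the argument behind P\'olya's criterion. Let $F=e^{-n\psi}$, and let $f=e^{-n\Psi}$ on $(-\infty,0)$. By \eqref{Psigrowth}, $-1/\kappa\leq f'\leq0$. As measures,
\begin{equation*}
df'=n^2(\Psi')^2e^{-n\Psi}dv-ne^{-n\Psi}d\Psi'.
\end{equation*}
The last term is non-positive, and the first has mass at most $\kappa^{-1}\int_0^\infty se^{-s}ds=1/\kappa$. So $f'$ has total variation at most $3/\kappa$. Under the substitution $\xi=\pi e^v$ we have $\xi F'(\xi)=f'(v)$ and $\xi\,dF'=df'-f'dv$. Therefore
\begin{equation*}
\pi|F'(\pi-)|\leq1/\kappa,\qquad\int_{(0,\pi)}\xi\,|dF'(\xi)|\leq1+3/\kappa .
\end{equation*}
For $0<a\leq\pi$, the function $T_a(\xi)=(1-|\xi|/a)_+$ is the transform of a probability distribution on $\Z$. Comparing derivatives and values at $\pi$ shows that
\begin{equation}\label{polya}
F=F(\pi)-\pi F'(\pi-)T_\pi+\int_{(0,\pi)}T_a\,a\,dF'(a).
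\end{equation}
It follows that $\|\phi^{(n)}\|_1\leq2+4/\kappa$ for every $n$.

Suppose now that $\kappa\geq1$. By \eqref{Psigrowth}, $\psi(\xi)$ is non-decreasing and $\psi(\xi)/\xi$ is non-increasing on $(0,\pi]$. Hence
\begin{equation*}
\bar\psi(\xi)=\inf_{0<a\leq\pi}\psi(a)(1+|\xi|/a)
\end{equation*}
satisfies $\psi\leq\bar\psi\leq2\psi$, and replacing $\psi$ by $\bar\psi$ does not change the rate. On $[0,\pi]$, $\bar\psi$ is concave and non-decreasing, so $e^{-\bar\psi}$ is convex and non-increasing. For $F=e^{-\bar\psi}$, all the weights in \eqref{polya} are then non-negative. Thus $e^{-\bar\psi}$ is the transform of a probability distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
Let $\phi$ be as in the first statement and put $L(t)=-\log\int|\hat\phi|^{2t}$. This function is non-negative, smooth and concave on $(0,\infty)$. It is $o(t)$ because $\sup|\hat\phi|=1$. For $t\geq1$ and $n=\lceil t\rceil$, \eqref{doubling} gives
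\begin{equation*}
2tL'(t)\geq nL'(n)\geq L(2n)-L(n)\geq\delta(1-q_1).
\end{equation*}
So $L\in\mathcal{L}_\kappa$ for some $\kappa>0$, and $\|\phi^{(n)}\|_\infty\simeq e^{-L(n)}$ by \eqref{compare}. Applying Lemma \ref{realize} to $L/\kappa\in\mathcal{L}_1$ gives the second statement with $\theta=\kappa$.

Conversely, let $\mu$ and $\theta$ be as in the second statement. By the argument just given, $\|\mu^{(n)}\|_\infty\simeq e^{-L(n)}$ with $L\in\mathcal{L}_\kappa$ for some $\kappa>0$. Now apply Lemma \ref{realize} to $\theta L\in\mathcal{L}_{\theta\kappa}$.

In both directions the function supplied by the lemma has admissible support, since its sum is $1$ and its powers tend to zero.
\end{proof}

\section{The exponent in high dimension}\label{highsec}

We use the sharp Young inequality of Beckner \cite{Bec} and Brascamp and Lieb \cite{BL} in the following form. If $1<p,r<\infty$ and $2/p=1+1/r$, then every $f\in L^p(\R^d)$ satisfies
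\begin{equation*}
\|f*f\|_r\leq(A_p^2/A_r)^d\|f\|_p^2,\qquad A_p^2=p^{1/p}/(p')^{1/p'},
\end{equation*}
where $p'$ is the conjugate exponent.

\begin{lemma}\label{young}
Let $0<t<1$ and $1/r=1-t$. For $f\in L^1(\R^d)\cap L^r(\R^d)$,
\begin{equation*}
\|f*f\|_r\leq2^{-dt(1-t)/2}\|f\|_1\|f\|_r .
\end{equation*}
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|f\|_p^2\leq\|f\|_1\|f\|_r$. With $s=1/p'=t/2$,
\begin{align*}
\log\frac{A_p^2}{A_r}+s\log2&=\tfrac12(1-2s)\log(1-2s)-(1-s)\log(1-s)\\
&=\sum_{j\geq2}\frac{2^{j-1}-1}{j(j-1)}s^j .
\end{align*}
The series has non-negative coefficients and equals $\frac12\log2$ at $s=\frac12$. It is therefore at most $2s^2\log2$. Thus $\log_2(A_p^2/A_r)\leq-s(1-2s)=-t(1-t)/2$.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem \ref{exponent}]
Let $M(\phi)\leq M$ and let $\Omega(\phi)$ be finite. The asserted bound is trivial unless $8\log_2M<d$. Take $M'>M$ with $8\log_2M'<d$, and set
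\begin{equation*}
t=\sqrt{\frac{2\log_2M'}{d}}<\frac12,\qquad\frac1r=1-t,\qquad\gamma=\frac d2-\sqrt{2d\log_2M'} .
\end{equation*}
Then $1<r<2$ and $M'2^{-dt(1-t)/2}=2^{-t\gamma}$.

Fix $\xi_0\in\Omega(\phi)$. Let $\chi=|U|^{-1}1_U*1_V$, where $U$ and $V$ are balls in $\R^d$ centered at $0$ with $|V|=(M'/M)^2|U|$. Then $0\leq\chi\leq1$ and $\chi=1$ near $0$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\chi$ is the transform of a function of $L^1$ norm at most $M'/M$. Take the balls so small that $|\hat\phi(\xi_0+\xi)|<1$ for every non-zero $\xi$ in the support of $\chi$. Define $f_n$ on $\R^d$ by
\begin{equation*}
\hat f_n(\xi)=\chi(\xi)\hat\phi(\xi_0+\xi)^n .
\end{equation*}
Then $f_n$ is bounded and $\|f_n\|_1\leq M'$.

The function $f_{2n}-f_n*f_n$ has transform $(\chi-\chi^2)\hat\phi(\xi_0+\cdot)^{2n}$. It is bounded in $L^1$ and exponentially small in $L^2$, hence exponentially small in $L^r$. By Lemma \ref{young},
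\begin{equation*}
\|f_{2n}\|_r\leq2^{-t\gamma}\|f_n\|_r+Ce^{-cn},
\end{equation*}
where $C,c>0$ do not depend on $n$. So $\|f_n\|_r=O(n^{-t\gamma})$ as $n$ runs through the powers of $2$. For these $n$, the Hausdorff--Young inequality gives
\begin{equation*}
\int_{\{\chi=1\}}|\hat\phi(\xi_0+\xi)|^{n/t}d\xi\leq C\|f_n\|_r^{1/t}=O(n^{-\gamma}).
\end{equation*}
Outside these finitely many neighborhoods, $|\hat\phi|$ is bounded away from $1$. Since $\int|\hat\phi|^s$ is non-increasing in $s$, we conclude that $\|\phi^{(n)}\|_\infty\leq\int|\hat\phi|^n=O(n^{-\gamma})$ for all $n$. It remains to let $M'$ decrease to $M$.
\end{proof}

\section{The attractors}\label{attsec}

In this section $P$ is either a function \eqref{Pdef} on $\R$, or the function $P(\xi)=|\xi|^\alpha$ on $\R^d$, in which case we put $\tau=0$. Define $H$ by $\hat H=e^{-P}$. Fix a smooth $\chi:\R^d\to[0,1]$ that equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$.

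\begin{proposition}\label{lattice}
The function $H$ is integrable. For a natural number $N$, define $\phi$ on $\Z^d$ by $\hat\phi=\chi e^{-NP}$ on $[-\pi,\pi]^d$. If $N$ is large enough, then $M(\phi)\leq2\|H\|_1$. Moreover, with $t=nN$,
\begin{equation*}
\phi^{(n)}(x)=t^{-d/\alpha}H\big(t^{-1/\alpha}(x-\tau t\log t)\big)+O(e^{-ct})
\end{equation*}
uniformly in $x$, for some $c>0$.
\end{proposition}

\begin{proof}
Write
\begin{equation*}
e^{-P}=(1-\chi)e^{-P}+\chi+\sum_{j\geq0}\big(\chi(2^j\cdot)-\chi(2^{j+1}\cdot)\big)(e^{-P}-1).
\end{equation*}
The first two terms are Schwartz functions. After dilation by $2^j$, the $j$th term of the sum has fixed compact support and $C^{d+1}$ norm $O((1+j)2^{-j\alpha})$. Hence $H\in L^1$. Every derivative of $H$ is also integrable, because $\xi^\nu e^{-P}$ differs from $(\xi^\nu\chi)\hat H$ by a Schwartz function.

The function $H_t(x)=t^{-d/\alpha}H(t^{-1/\alpha}(x-\tau t\log t))$ has transform $e^{-tP}$. By Fourier inversion, $\phi^{(n)}$ is the restriction to $\Z^d$ of $H_t-E$, where $\hat E=(1-\chi^n)e^{-tP}$. Since $\hat E$ is supported in $|\xi|\geq1$ and $n\leq t$, each Schwartz seminorm of $\hat E$ is $O(e^{-ct})$, uniformly in $n$ and $N$. So $\sum_x|E(x)|=O(e^{-ct})$. Finally, applying the inequality $|f(0)|\leq\int_0^1(|f|+|f'|)$ in each variable gives
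\begin{equation*}
\sum_{x\in\Z^d}|H_t(x)|\leq\sum_{\nu\in\{0,1\}^d}\|\partial^\nu H_t\|_1=\|H\|_1+O(t^{-1/\alpha}).
\end{equation*}
As $t\geq N$, both assertions follow.
\end{proof}

\section{Local limits}\label{localsec}

\begin{proof}[Proof of Theorem \ref{attractors}]
The constants $c$ and $a$ can be absorbed in $c_n$ and $a_n$. So Proposition \ref{lattice} shows that every function on the list is an attractor of a power-bounded function.

Conversely, suppose that \eqref{llt} holds and $M=M(\phi)<\infty$. Multiplying $\phi$ by a character, we may take $\xi_0=0$. The step functions
\begin{equation*}
H_n(y)=\bar c_nb_n\phi^{(n)}(\lfloor a_n+b_ny\rfloor)
\end{equation*}
converge uniformly to $H$. As $H\neq0$, the support of $\phi$ is admissible. Since $\|H_n\|_1\leq M$, we have $\|H\|_1\leq M$, and hence $H_n\to H$ in $L^2$. Define
\begin{equation*}
G_n(u)=\bar c_ne^{-ia_nu/b_n}\hat\phi(u/b_n)^n\,1_{\{|u|\leq\pi b_n\}}.
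\end{equation*}
For $|u|\leq\pi b_n$ we have $\hat H_n(u)=G_n(u)\int_0^1e^{isu/b_n}ds$. The last factor has modulus at least $2/\pi$ and tends to $1$ pointwise. Therefore $G_n\to\hat H$ in $L^2$. Since $|G_n|\leq1$, we have $|\hat H|\leq1$, and $G_n^k\to\hat H^k$ in $L^2$ for every natural number $k$. Also $\sup|\hat\phi|=1$, since otherwise $G_n\to0$; thus $M\geq1$.

Fix $k$. There are unimodular $c_n'$ and real $t_n$ such that
\begin{equation}\label{types}
G_{kn}(ub_{kn}/b_n)=c_n'e^{it_nu}G_n(u)^k .
\end{equation}
Taking $L^2$ norms, we find that
\begin{equation*}
\frac{b_{kn}}{b_n}\to\lambda_k=\int|\hat H|^2\Big/\int|\hat H|^{2k}.
\end{equation*}
Hence $\lambda_{kl}=\lambda_k\lambda_l$. The sequence $\lambda_k$ is strictly increasing, because the continuous function $|\hat H|$ takes values strictly between $0$ and $1$. Comparing powers of $k$ with powers of $2$ shows that $\lambda_k=k^{1/\alpha}$ for some $\alpha>0$.

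Next, $2\pi b_nq_n=\|G_n\|_2^2$ has a positive limit. So $q_n\to0$ and $q_{kn}/q_n\to k^{-1/\alpha}$. By \eqref{odds}, $k^{-1/\alpha}\leq2k^{-\delta}$ for every $k$. This proves that $\alpha\leq e^{C_0M}$.

It remains to identify $H$. By \eqref{types}, $c_n'e^{it_nu}\hat H(u)^k\to\hat H(k^{1/\alpha}u)$ in $L^2$. The limit is not zero, so $t_n$ is bounded by the Riemann--Lebesgue lemma. Passing to a subsequence, we get
\begin{equation}\label{functional}
\hat H(k^{1/\alpha}u)=c'e^{itu}\hat H(u)^k,
\end{equation}
with $|c'|=1$ and $t\in\R$ depending on $k$. Taking moduli and using continuity gives $|\hat H(\pm u)|=|\hat H(\pm1)|^{u^\alpha}$ for $u>0$. Since $\hat H$ is continuous, non-zero and vanishes at infinity, it follows that $|\hat H(0)|=1$ and $0<|\hat H(\pm1)|<1$. We may therefore write $\hat H=ce^{-Q}$, where $|c|=1$, $Q$ is continuous, $Q(0)=0$ and $\Re Q(\pm1)>0$.

Consider the numbers $s>0$ for which there is a real $h(s)$ with
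\begin{equation*}
Q(su)=s^\alpha Q(u)+ih(s)u\qquad\text{for all }u.
\end{equation*}
They form a closed multiplicative subgroup of $(0,\infty)$. By \eqref{functional} it contains every $k^{1/\alpha}$, so it is all of $(0,\infty)$. The function $h$ is continuous and satisfies
\begin{equation*}
h(ss')=s^\alpha h(s')+s'h(s).
\end{equation*}
If $\alpha\neq1$, exchanging $s$ and $s'$ shows that $h(s)=a(s^\alpha-s)$ for a real constant $a$. Then $Q(u)+iau$ is positively homogeneous of degree $\alpha$. If $\alpha=1$, then $h(s)=\tau s\log s$ for a real constant $\tau$, and $Q(u)-i\tau u\log|u|$ is positively homogeneous of degree $1$. In both cases $\hat H$ has the stated form.
\end{proof}

\section{Examples}\label{exsec}

The lower bound in the first statement of Theorem \ref{exponent} is contained in Theorem \ref{main}. The following two examples give the two upper bounds. In this section $C$ and $c$ denote absolute constants.

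\subsection{A finitely supported function with a flat maximum}\label{ex1}

Let $\phi$ be given by \eqref{flat}, so that $\Omega(\phi)=\{0\}$. Put $s=\sin^{2k}(\xi/2)$, $F=(1-s)^n$ and $b=n^{1/2k}$. We have $|s'|\leq ks^{1-1/2k}$ and $|s''|\leq k^2s^{1-1/k}$. Consequently
\begin{equation*}
|F''|\leq Ck^2b^2\big((ns)^{2-1/k}+(ns)^{1-1/k}\big)e^{-ns}\leq Ck^2b^2e^{-ns/2}.
\end{equation*}
Since $s\geq(|\xi|/\pi)^{2k}$ on $[-\pi,\pi]$, we have $\int e^{-ns/2}\leq C/b$. The total variation of $F$ is $2$. Integrating by parts zero, one and two times gives
\begin{equation*}
|\phi^{(n)}(x)|\leq C\min\Big(\frac1b,\ \frac1{|x|},\ \frac{k^2b}{x^2}\Big).
\end{equation*}
Use the three bounds on $|x|\leq b$, on $b<|x|\leq k^2b$ and on $|x|>k^2b$ respectively. This yields $M(\phi)\leq C\log k$.

On the other hand, $F\geq1-ns\geq1/2$ for $|\xi|\leq1/b$. Hence $\phi^{(n)}(0)\geq cn^{-1/2k}$. It follows that $\gamma(1,M)\leq1/2k$ whenever $M\geq C\log k$, and so $\gamma(1,M)\leq e^{-cM}$ for large $M$. Simple random walk shows that $\gamma(1,M)\leq1/2$ for all $M\geq1$. After decreasing $c$, this covers the remaining values of $M$.

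\subsection{A power of the Laplacian slightly larger than one}\label{ex2}

\begin{proposition}\label{laplace}
Let $0<\epsilon\leq1/4$ and $\alpha=2/(1-\epsilon)$. Define $H$ on $\R^d$ by $\hat H(\xi)=e^{-|\xi|^\alpha}$. Then $\|H\|_1\leq C_2e^{5d\epsilon^2}$ for an absolute constant $C_2\geq1$.
\end{proposition}

\begin{proof}
We write $H$ as a superposition of heat kernels at complex times. Let
\begin{equation*}
f(v)=\exp(-e^{v/(1-\epsilon)}),\qquad g(v)=\tfrac12\sum_\pm\exp(-e^{v\pm i\pi\epsilon}).
\end{equation*}
The transforms of $-f'$ and $-g'$ at $y$ are $\Gamma(1+i(1-\epsilon)y)$ and $\Gamma(1+iy)\cosh(\pi\epsilon y)$ respectively. Define $k$ by
\begin{equation*}
\hat k(y)=\frac{\Gamma(1+i(1-\epsilon)y)}{\Gamma(1+iy)\cosh(\pi\epsilon y)}.
\end{equation*}
We have $|\Gamma(1+iy)|^2=\pi y/\sinh(\pi y)$, and $\log(\sinh x/x)$ is $1$-Lipschitz. Hence $|\hat k(y)|\leq2e^{-\pi\epsilon|y|/2}$. By Stirling's formula, $(\Gamma'/\Gamma)(1+iy)$ equals $\log(1+|y|)+O(1)$ and has derivative $O(1/(1+|y|))$. Therefore
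\begin{equation*}
\hat k'(y)/\hat k(y)=-i\epsilon\log(1+|y|)+O(\epsilon).
\end{equation*}
The function $K(s)=\epsilon^{-is}\hat k(s/\epsilon)$ thus satisfies
\begin{equation*}
|K(s)|\leq2e^{-\pi|s|/2},\qquad K'(s)/K(s)=-i\log(\epsilon+|s|)+O(1).
\end{equation*}
It follows that $\|K\|_2+\|K'\|_2\leq C$, so $K$ is the transform of a function of $L^1$ norm at most $C$. That function is obtained from $k$ by a translation and a norm-preserving dilation. Hence $\|k\|_1\leq C$.

Now $f=k*g$, since the two sides have the same derivative and vanish at $+\infty$. Evaluating at $\log|\xi|^2$ gives
\begin{equation*}
e^{-|\xi|^\alpha}=\frac12\sum_\pm\int_\R k(v)\exp\big(-e^{-v\pm i\pi\epsilon}|\xi|^2\big)\,dv .
\end{equation*}
For $\arg w=\pm\pi\epsilon$, the heat kernel $(4\pi w)^{-d/2}e^{-|x|^2/4w}$ has $L^1$ norm $(\cos\pi\epsilon)^{-d/2}$, which is at most $e^{5d\epsilon^2}$. The proposition follows.
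\end{proof}

\noindent To finish, let $M_0=4C_2^2$ and suppose that $M_0\leq M\leq e^{d/2}$. Choose $\epsilon=\sqrt{\log M/(10d)}$, which is less than $1/4$. Propositions \ref{lattice} and \ref{laplace} provide $\phi$ on $\Z^d$ with $\Omega(\phi)=\{0\}$ and
\begin{equation*}
M(\phi)\leq2C_2\sqrt M\leq M,
\end{equation*}
for which $\|\phi^{(n)}\|_\infty$ is comparable to $n^{-d/\alpha}$. Since
\begin{equation*}
\frac d\alpha=\frac d2-\frac{d\epsilon}{2}\leq\frac d2-\frac17\sqrt{d\log M},
\end{equation*}
this proves the third statement of Theorem \ref{exponent}.

\end{document}
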